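\documentclass[12pt,british,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BE}{\mathbb{E}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\SE}{\mathscr{E}}
\newcommand{\SF}{\mathscr{F}}
\newcommand{\fs}{\mathfrak{s}}
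\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\dExt}[1]{\textup{-}\mathrm{Ext}(#1)}

\begin{document}

\title[Characterising $n$-exangulated functors]
{A short proof of the characterisation of $n$-exangulated functors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Biadditive functor, category of extensions,
$n$-exangulated category, $n$-exangulated functor}
\subjclass[2020]{Primary 18E05; Secondary 18G80}

\begin{abstract}
The extensions in an $n$-exangulated category are the objects of a category
of their own. A theorem of Bennett-Tennenhaus, Haugland, Sand{\o}y and Shah
describes $n$-exangulated functors in terms of functors between these
categories of extensions. We give a short, self-contained proof.

The main point is that the functors in question preserve sums of extensions.
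We obtain this from a single computation, by writing two extensions with the
same end terms as pushforwards of a common one. Neither direct sums of
extensions nor an exact structure on the category of extensions is needed.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:introduction}

Homological information about an additive category $\CC$ is often stored in a
biadditive functor $\BE\colon\CC^{\op}\times\CC\to\Ab$. The standard instances
are $\Ext^{1}_{\CC}$ for an exact category and $\CC(-,\Sigma-)$ for a
triangulated one. Both are covered by the \emph{extriangulated categories} of
Nakaoka--Palu \cite{NP}, in which each \emph{extension} $\delta\in\BE(C,A)$
comes with a class $\fs(\delta)$ of three-term complexes running from $A$ to
$C$. Allowing $n+2$ terms leads to the \emph{$n$-exangulated categories}
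$(\CC,\BE,\fs)$ of Herschend--Liu--Nakaoka \cite{HLN}.

To compare two such categories, Bennett-Tennenhaus--Shah \cite{BS} introduced
\emph{$n$-exangulated functors}. These consist of an additive functor $\SF$
and a natural transformation $\Gamma$ which transports extensions compatibly
with their complexes. Bennett-Tennenhaus--Haugland--Sand{\o}y--Shah then
showed that $\Gamma$ can be traded for a functor defined on the
\emph{category of extensions} $\BE\dExt{\CC}$. The purpose of this note is to
simplify the proof of their result \cite[Thm.~A, Thm.~3.17]{BHSS}, which we
now state. The conditions in (ii) are given in
Definitions~\ref{def:respects-morphisms} and \ref{def:respects-exangles}.

\begin{thmx}[See Theorem~\ref{thm:main}]
\label{thmx:main}
For $n$-exangulated categories $(\CC,\BE,\fs)$ and $(\CC',\BE',\fs')$, the
following two collections are in bijection.
\begin{enumerate}[label=\textup{(\roman*)}]
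\item The $n$-exangulated functors
$(\SF,\Gamma)\colon(\CC,\BE,\fs)\to(\CC',\BE',\fs')$.
\item The pairs $(\SF,\SE)$ in which $\SF\colon\CC\to\CC'$ and
$\SE\colon\BE\dExt{\CC}\to\BE'\dExt{\CC'}$ are additive functors, and $\SE$
respects morphisms and distinguished $n$-exangles over $\SF$.
\end{enumerate}
\end{thmx}

The bijection does not alter $\SF$, so \cite[Cor.~B]{BHSS} follows at once.

\begin{corx}
An additive functor $\SF\colon\CC\to\CC'$ is the first entry of an
$n$-exangulated functor precisely when it is the first entry of a pair as in
Theorem~\textup{\ref{thmx:main}(ii)}.
\end{corx}

The one step in Theorem~\ref{thmx:main} that goes beyond translating
definitions is the identity
\begin{equation}
\label{eqn:sum}
\tag{$*$}
\SE(\delta_{1}+\delta_{2})=\SE(\delta_{1})+\SE(\delta_{2})
\qquad\text{for }\delta_{1},\delta_{2}\in\BE(C,A).
\end{equation}
It concerns \emph{objects} of $\BE\dExt{\CC}$, whereas additivity of the
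functor $\SE$ concerns morphisms. In \cite[Prop.~3.13]{BHSS} it is derived
from the Baer sum formula
$\delta_{1}+\delta_{2}=\BE(\Delta_{C},\nabla_{A})(\delta_{1}\oplus\delta_{2})$.
One introduces isomorphisms $\SF(X\oplus X)\cong\SF X\oplus\SF X$, shows that
$\SE$ preserves zero extensions, identifies $\SE(\delta_{1}\oplus\delta_{2})$
with $\SE(\delta_{1})\oplus\SE(\delta_{2})$ by computing four components, and
then matches up the diagonals and codiagonals.

All four of these steps can be avoided. There are an extension $\theta$ and
parallel morphisms $\pi_{1},\pi_{2}$ with $\delta_{i}=(\pi_{i})_{*}\theta$.
Functoriality gives $\SE(a_{*}\theta)=(\SF a)_{*}\SE(\theta)$, and the
right-hand side is additive in $a$. This yields \eqref{eqn:sum} without our
ever having to determine $\SE(\theta)$. We also bypass the exact structure on
$\BE\dExt{\CC}$, through which the additivity of $\SE$ on morphisms is
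obtained in \cite[Props.~3.2, 3.11]{BHSS}.

The ingredients are classical, and we claim only the resulting simplification
of the proof in \cite{BHSS}, which is the only earlier proof known to us. The
passage from $\Gamma$ to $\SE$ is that of \cite[Prop.~3.14]{BHSS} and
B{\o}rve--Trygsland \cite[Lem.~4.2]{BT}, and we recover the naturality of
$\Gamma$ as in \cite[Lem.~3.10]{BHSS}. Both steps are instances of the
dictionary between set-valued bifunctors and two-sided discrete fibrations;
see Street \cite{Street} and Loregian--Riehl \cite[Sec.~2.3]{LR}. Behind
\eqref{eqn:sum} lies the well-known principle that natural maps between
additive $\Ab$-valued functors on an additive category are homomorphisms
(cf.\ Kashiwara--Schapira \cite[Sec.~8.2]{KS}). Our computation follows the
usual proof that the adjunction bijections for an additive functor are
additive \cite[Sec.~IV.1]{MacLane}, with $\theta$ in the role of the unit.
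None of these results is assumed below.

Section~\ref{sec:preliminaries} fixes notation. The proof is in
Section~\ref{sec:proof}, and consists of Proposition~\ref{prop:main} and
Theorem~\ref{thm:main}. The examples in Section~\ref{sec:examples} illustrate
it and are not needed for it.

\medskip

\textbf{Conventions.}\;
We fix an integer $n\geqslant1$, and $\Ab$ stands for the category of abelian
groups. A functor between preadditive categories is \emph{additive} if it
preserves sums of parallel morphisms. No category is required to be small.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries on \texorpdfstring{$n$}{n}-exangulated categories and functors}
\label{sec:preliminaries}

Only a small part of the formalism of \cite[Sec.~2]{HLN} is needed.

\begin{setup}
\label{setup:main}
In Sections~\ref{sec:preliminaries} and \ref{sec:proof}, the categories $\CC$
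and $\CC'$ are additive, and the functors
$\BE\colon\CC^{\op}\times\CC\to\Ab$ and
$\BE'\colon(\CC')^{\op}\times\CC'\to\Ab$ are additive in each variable.
\end{setup}

An \emph{extension} is an element $\delta\in\BE(C,A)$, where the objects $A$
and $C$ are regarded as part of the data. Given $a\colon A\to B$ and
$z\colon Z\to C$, put
\[
a_{*}\delta\coloneqq\BE(C,a)(\delta)\in\BE(C,B)
\qquad\text{and}\qquad
z^{*}\delta\coloneqq\BE(z,A)(\delta)\in\BE(Z,A).
\]
Each expression is additive both in the morphism and in the extension, and
$a_{*}z^{*}=\BE(z,a)=z^{*}a_{*}$. The same notation is used for $\BE'$.

An \emph{$n$-exangulated category} $(\CC,\BE,\fs)$ carries, in addition, a
\emph{realisation} $\fs$. This assigns to each $\delta\in\BE(C,A)$ the class
$[X^{\bullet}]$ of a complex
\[
A=X^{0}\longrightarrow X^{1}\longrightarrow\cdots\longrightarrow
X^{n}\longrightarrow X^{n+1}=C,
\]
taken up to homotopy equivalence with fixed end terms. The pair
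$\langle X^{\bullet},\delta\rangle$ is then a \emph{distinguished
$n$-exangle}. The axioms imposed on $\fs$ in \cite[Defs.~2.22, 2.32]{HLN} play
no part in what follows.

Let $\SF\colon\CC\to\CC'$ be an additive functor. As $\BE(z,a)=z^{*}a_{*}$,
naturality can be tested one variable at a time. Thus a natural transformation
$\Gamma\colon\BE(-,-)\Rightarrow\BE'(\SF-,\SF-)$ of $\Ab$-valued functors is a
family of maps $\Gamma=\Gamma_{(C,A)}\colon\BE(C,A)\to\BE'(\SF C,\SF A)$
satisfying
\begin{gather}
\Gamma(a_{*}\delta)=(\SF a)_{*}\Gamma(\delta)
\qquad\text{and}\qquad
\Gamma(z^{*}\delta)=(\SF z)^{*}\Gamma(\delta),
\label{eqn:N1}\tag{N1}\\
\Gamma(\delta_{1}+\delta_{2})=\Gamma(\delta_{1})+\Gamma(\delta_{2})
\label{eqn:N2}\tag{N2}
\end{gather}
for all $\delta,\delta_{1},\delta_{2}\in\BE(C,A)$, all $a\colon A\to B$ and
all $z\colon Z\to C$. We write $\SF X^{\bullet}$ for the complex obtained by
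applying $\SF$ to the terms and differentials of $X^{\bullet}$.

\begin{defn}
\label{def:exangulated-functor}
(See \cite[Def.~2.32]{BS}.)
An \emph{$n$-exangulated functor} $(\CC,\BE,\fs)\to(\CC',\BE',\fs')$ is a pair
$(\SF,\Gamma)$ as above for which $\fs'(\Gamma(\delta))=[\SF X^{\bullet}]$
whenever $\fs(\delta)=[X^{\bullet}]$.
\end{defn}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Categories of extensions and the characterisation}
\label{sec:proof}

After recalling the category of extensions in
Subsection~\ref{subsec:category}, we match natural transformations with
functors in Subsection~\ref{subsec:functors}. Realisations enter only in
Subsection~\ref{subsec:characterisation}, where Theorem~\ref{thmx:main} is
read off.

\subsection{Morphisms of extensions}
\label{subsec:category}

The objects of the category $\BE\dExt{\CC}$ are the extensions; see
\cite[Def.~2.3]{NP} and \cite[Sec.~3.1]{BHSS}. The morphisms from
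$\delta\in\BE(C,A)$ to $\rho\in\BE(D,B)$ form the subgroup
\[
\{\,(a,c)\mid a_{*}\delta=c^{*}\rho\,\}\subseteq\CC(A,B)\times\CC(C,D).
\]
Identities, composites and sums of morphisms are all formed componentwise. For
any $a\colon A\to B$ and $z\colon Z\to C$, there are tautological morphisms
\begin{equation}
\label{eqn:tautological}
(a,\id_{C})\colon\delta\longrightarrow a_{*}\delta
\qquad\text{and}\qquad
(\id_{A},z)\colon z^{*}\delta\longrightarrow\delta.
\end{equation}

\subsection{Functors that respect morphisms}
\label{subsec:functors}

Fix an additive functor $\SF\colon\CC\to\CC'$.

\begin{defn}
\label{def:respects-morphisms}
(See \cite[Def.~3.6]{BHSS}.)
A functor $\SE\colon\BE\dExt{\CC}\to\BE'\dExt{\CC'}$ \emph{respects morphisms
over $\SF$} if it takes each morphism $(a,c)\colon\delta\to\rho$ to
$(\SF a,\SF c)\colon\SE(\delta)\to\SE(\rho)$.
\end{defn}

All of the work is in the next statement, which recovers
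\cite[Prop.~3.14]{BHSS}.

\begin{prop}
\label{prop:main}
The rule $\SE(\delta)=\Gamma(\delta)$ defines a bijection between the natural
transformations $\Gamma\colon\BE(-,-)\Rightarrow\BE'(\SF-,\SF-)$ and the
functors $\SE\colon\BE\dExt{\CC}\to\BE'\dExt{\CC'}$ that respect morphisms
over $\SF$. Every such functor is additive.
\end{prop}

\begin{proof}
Let $\Gamma$ be given. For a morphism $(a,c)\colon\delta\to\rho$, condition
\eqref{eqn:N1} yields
\[
(\SF a)_{*}\Gamma(\delta)=\Gamma(a_{*}\delta)=\Gamma(c^{*}\rho)
=(\SF c)^{*}\Gamma(\rho),
\]
so $(\SF a,\SF c)$ is a morphism $\Gamma(\delta)\to\Gamma(\rho)$. Identities,
composites and sums are componentwise, and $\SF$ preserves all three. Hence
$\delta\mapsto\Gamma(\delta)$ and $(a,c)\mapsto(\SF a,\SF c)$ define an
additive functor that respects morphisms over $\SF$.

Conversely, let $\SE$ respect morphisms over $\SF$, and put
$\Gamma(\delta)\coloneqq\SE(\delta)$ for $\delta\in\BE(C,A)$. This extension
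lies in $\BE'(\SF C,\SF A)$, because its identity morphism is
$\SE(\id_{A},\id_{C})=(\id_{\SF A},\id_{\SF C})$. Applying $\SE$ to
\eqref{eqn:tautological} gives morphisms
\[
(\SF a,\id_{\SF C})\colon\Gamma(\delta)\to\Gamma(a_{*}\delta)
\qquad\text{and}\qquad
(\id_{\SF A},\SF z)\colon\Gamma(z^{*}\delta)\to\Gamma(\delta),
\]
whose defining equations are \eqref{eqn:N1}.

For \eqref{eqn:N2}, take $\delta_{1},\delta_{2}\in\BE(C,A)$. Let
$\iota_{1},\iota_{2}$ and $\pi_{1},\pi_{2}$ be the inclusions and projections
of $A\oplus A$, and set
\begin{equation}
\label{eqn:theta}
\theta\coloneqq(\iota_{1})_{*}\delta_{1}+(\iota_{2})_{*}\delta_{2}
\in\BE(C,A\oplus A).
\end{equation}
Then $(\pi_{i})_{*}\theta=\delta_{i}$, since $\pi_{i}\iota_{j}$ is $\id_{A}$
for $i=j$ and zero otherwise. By \eqref{eqn:N1} and the additivity of $\SF$,
\[
\Gamma(\delta_{1}+\delta_{2})
=\Gamma\bigl((\pi_{1}+\pi_{2})_{*}\theta\bigr)
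=(\SF\pi_{1})_{*}\Gamma(\theta)+(\SF\pi_{2})_{*}\Gamma(\theta)
=\Gamma(\delta_{1})+\Gamma(\delta_{2}).
\]

Neither construction changes the values taken on extensions. These values
determine a natural transformation, and they also determine a functor that
respects morphisms over $\SF$. The constructions are therefore inverse to each
other. In particular, every $\SE$ arises from the first one, and so is
additive.
\end{proof}

\subsection{Functors that respect distinguished \texorpdfstring{$n$}{n}-exangles}
\label{subsec:characterisation}

Now let $(\CC,\BE,\fs)$ and $(\CC',\BE',\fs')$ be $n$-exangulated.

\begin{defn}
\label{def:respects-exangles}
(See \cite[Def.~3.16]{BHSS}.)
A functor $\SE\colon\BE\dExt{\CC}\to\BE'\dExt{\CC'}$ \emph{respects
distinguished $n$-exangles over} an additive functor $\SF\colon\CC\to\CC'$ if
$\fs'(\SE(\delta))=[\SF X^{\bullet}]$ whenever $\fs(\delta)=[X^{\bullet}]$.
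\end{defn}

\begin{thm}
\label{thm:main}
The rule $\SE(\delta)=\Gamma_{(C,A)}(\delta)$, for $\delta\in\BE(C,A)$,
defines a bijection $(\SF,\Gamma)\leftrightarrow(\SF,\SE)$ between the
collections \textup{(i)} and \textup{(ii)} of
Theorem~\textup{\ref{thmx:main}}.
\end{thm}

\begin{proof}
For each additive $\SF$, Proposition~\ref{prop:main} pairs off the natural
transformations $\Gamma$ with the additive functors $\SE$ that respect
morphisms over $\SF$. As $\SE(\delta)=\Gamma(\delta)$, the condition on
$\Gamma$ in Definition~\ref{def:exangulated-functor} is the same as the
condition on $\SE$ in Definition~\ref{def:respects-exangles}.
\end{proof}

\begin{rem}
This is the same bijection as in \cite[Thm.~3.17]{BHSS}, so the
$2$-categorical results built on it in \cite[Sec.~4]{BHSS}, which we do not
reprove, apply unchanged. Those results use that $\SE$ is exact for the exact
structures of \cite[Prop.~3.2]{BHSS}. The conflations there are the sequences
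of extensions whose two component sequences are split exact. They are
preserved because $\SE$ acts on each component by the additive functor $\SF$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples concerning sums of extensions}
\label{sec:examples}

We first describe the extension $\theta$ of \eqref{eqn:theta} in a familiar
setting. Since $\iota_{1}\pi_{1}+\iota_{2}\pi_{2}=\id_{A\oplus A}$, it is the
only element of $\BE(C,A\oplus A)$ with $(\pi_{i})_{*}\theta=\delta_{i}$ for
$i=1,2$.

\begin{example}
Let $\CC$ be a skeletally small abelian category with $\BE=\Ext^{1}_{\CC}$,
and let $\delta_{i}$ be the class of $0\to A\to B_{i}\to C\to0$. The sequence
\[
0\longrightarrow A\oplus A\longrightarrow B_{1}\times_{C}B_{2}
\longrightarrow C\longrightarrow0
\]
is exact. Projection onto $B_{i}$ maps it to the $i$th given sequence, with
$\pi_{i}$ on the left and $\id_{C}$ on the right. Its class is therefore
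$\theta$.
\end{example}

The proof of Proposition~\ref{prop:main} uses no biproducts in $\CC'$, and
only those of the form $A\oplus A$ in $\CC$. It thus remains valid for
preadditive categories, provided these biproducts exist in $\CC$. The last two
examples show that neither this proviso nor the additivity of $\SF$ can simply
be omitted.

\begin{example}
Let $\CC=\CC'$ be the preadditive category with one object and endomorphism
ring $\BQ$, and let $\SF$ be the identity. Let $\BE=\BE'$ take the value
$\BQ^{2}$, with morphisms acting by scalar multiplication in both variables.
Define
\[
\Gamma(x,y)\coloneqq
\begin{cases}
(x,y)&\text{if }y\neq0,\\
(0,0)&\text{if }y=0.
\end{cases}
\]
This map commutes with scalars, so it satisfies \eqref{eqn:N1}. The first
paragraph of the proof of Proposition~\ref{prop:main} uses nothing else about
$\Gamma$, and hence produces an additive functor $\SE$ that respects morphisms
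over $\SF$. However, \eqref{eqn:sum} fails, because
$\Gamma(1,0)+\Gamma(0,1)=(0,1)$ while $\Gamma(1,1)=(1,1)$.
\end{example}

\begin{example}
Let $\CC=\CC'=\Ab$, let $\BE=\BE'$ be the Hom-functor, and let
$\SF X=X\otimes_{\BZ}X$. Here extensions are group homomorphisms, and their
morphisms are commutative squares. Hence $\SE(\delta)\coloneqq\delta\otimes\delta$
defines a functor that respects morphisms over the non-additive functor $\SF$,
in the evident sense. For $\delta_{1}=\delta_{2}=\id_{\BZ}$, the two sides of
\eqref{eqn:sum} are multiplication by $4$ and by $2$, respectively.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{9}

\bibitem{BHSS}
R.~Bennett-Tennenhaus, J.~Haugland, M.~H. Sand{\o}y, and A.~Shah.
\newblock {\em The category of extensions and a characterisation of
  $n$-exangulated functors}.
\newblock Math. Z., {\bf 305}:Paper No. 44, 2023.
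\newblock \url{https://arxiv.org/abs/2205.03097}.

\bibitem{BS}
R.~Bennett-Tennenhaus and A.~Shah.
\newblock {\em Transport of structure in higher homological algebra}.
\newblock J. Algebra, {\bf 574}:514--549, 2021.

\bibitem{BT}
E.~D. B{\o}rve and P.~Trygsland.
\newblock {\em A theorem of Retakh for exact $\infty$-categories and higher
  extension functors}.
\newblock Preprint, 2021.
\newblock \url{https://arxiv.org/abs/2110.05138}.

\bibitem{HLN}
M.~Herschend, Y.~Liu, and H.~Nakaoka.
\newblock {\em $n$-exangulated categories (I): Definitions and fundamental
  properties}.
\newblock J. Algebra, {\bf 570}:531--586, 2021.

\bibitem{KS}
M.~Kashiwara and P.~Schapira.
\newblock {\em Categories and sheaves}, volume 332 of {\em Grundlehren Math.
  Wiss.}
\newblock Springer-Verlag, Berlin, 2006.

\bibitem{LR}
F.~Loregian and E.~Riehl.
\newblock {\em Categorical notions of fibration}.
\newblock Expo. Math., {\bf 38}(4):496--514, 2020.
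\newblock \url{https://arxiv.org/abs/1806.06129}.

\bibitem{MacLane}
S.~Mac~Lane.
\newblock {\em Categories for the working mathematician}, volume~5 of {\em
  Grad. Texts in Math.}
\newblock Springer-Verlag, New York, second edition, 1998.

\bibitem{NP}
H.~Nakaoka and Y.~Palu.
\newblock {\em Extriangulated categories, Hovey twin cotorsion pairs and model
  structures}.
\newblock Cah. Topol. G{\'e}om. Diff{\'e}r. Cat{\'e}g., {\bf 60}(2):117--193,
  2019.

\bibitem{Street}
R.~Street.
\newblock {\em Fibrations and Yoneda's lemma in a $2$-category}.
\newblock In {\em Category Seminar (Sydney, 1972/1973)}, volume 420 of {\em
  Lecture Notes in Math.}, pages 104--133. Springer, Berlin, 1974.

\end{thebibliography}

\end{document}
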